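\documentclass[aps,prl,twocolumn,groupedaddress]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Locally Vanishing Cosmological Constant from
Normalized General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dividing the Einstein-Hilbert action by the space-time volume
sets the average of the cosmological term to zero. This leaves
room for large local values of opposite signs. We prove that
such a cancellation cannot occur in an ever expanding Universe
with non-negative kinetic energy, bounded repulsion and a
negligible collapsing fraction. No symmetry is assumed, and
matter is not assumed to dilute or to relax. For scalar fields
with any number of vacua, the vacuum energy then vanishes in all
but a zero fraction of space-time, as measured by a scale factor
cutoff. The proof covers the family of theories connecting
normalized gravity with vacuum energy sequestering. For
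attractive fluids, we need no expansion hypothesis and no
particular cutoff to obtain
$-3\pi^{2}/\tau_{max}^{2}\leq\Lambda\leq 0$, where $\tau_{max}$
is the lifetime of the Universe. Exact solutions show that this
bound is sharp.
\end{abstract}

\maketitle

In General Relativity (GR), geometry responds to matter through
\begin{equation}
  {\cal R}_{\mu\nu}-\frac{1}{2}g_{\mu\nu}{\cal R}
  +\Lambda g_{\mu\nu}=T_{\mu\nu}~.
  \label{Einstein}
\end{equation}
We set $8\pi G_{N}=c=1$, use the signature $(-+++)$, and take
${\cal R}$ to be positive in de Sitter space. A constant added
to the matter Lagrangian ${\cal L}_{m}$ acts exactly like
$\Lambda$. Zero-point energies and phase transitions supply such
constants, each far larger than their observed sum. This is the
cosmological constant problem\cite{Weinberg}.

Tseytlin\cite{Tseytlin} proposed to make these constants
irrelevant by using the action
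\begin{equation}
  I=\frac{\int(\frac{1}{2}{\cal R}+{\cal L}_{m})
  \sqrt{-g}~d^{4}x}{\int\sqrt{-g}~d^{4}x}
  \equiv\langle\tfrac{1}{2}{\cal R}+{\cal L}_{m}\rangle~.
  \label{Action}
\end{equation}
Davidson and Rubin\cite{DR1} arrived at it independently, and
named the theory normalized general relativity (NGR). Varying
$I$ gives the usual matter equations, and eq.(\ref{Einstein})
with $\Lambda=I$. A solution of NGR is thus a solution of GR
which obeys one more condition,
\begin{equation}
  \langle\lambda\rangle=0~,\quad
  \lambda\equiv\tfrac{1}{2}{\cal R}+{\cal L}_{m}-\Lambda
  =\Lambda-\tfrac{1}{2}T+{\cal L}_{m}~.
  \label{NGR}
\end{equation}
Wherever matter is in a vacuum state,
${\cal R}_{\mu\nu}=\lambda g_{\mu\nu}$. We therefore call
$\lambda(x)$ the \emph{local} cosmological term. For scalar
fields with a potential $V$, it equals
$\Lambda+V=V-\langle V\rangle$.

That $V-\langle V\rangle$ has zero average is an identity. It
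would hold equally well in a patchwork of regions with huge
positive and negative vacuum energies. To have a zero
cosmological constant in the sense relevant to an observer, one
needs $\langle|\lambda|\rangle=0$. This is a dynamical
statement, and our main purpose is to derive it without
symmetry assumptions.

The earlier work closest to ours falls into three groups:

\noindent
(i) \emph{Normalized cosmology} -
Ref.\cite{DR1} obtains a vanishing cosmological constant for
empty space, for a point mass, for generic
Friedmann-Robertson-Walker (FRW) models, and for a scalar field
which settles at the minimum of its potential. Its
sequel\cite{DR2} treats FRW fluids with $p=w\rho$, and leaves
general matter and general symmetry open. Gabadadze and
Yu\cite{GY,Yu} have extended the action so as to control
graviton loops. They assume a single vacuum, and note that no
extension to chaotic inflation with several vacua is known to
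them.

\noindent
(ii) \emph{Other global constraints} -
Eqs.(\ref{Einstein},\ref{NGR}) reappear in the model of Carroll
and Remmen\cite{CR}, who evaluate the averages for matter which
dilutes away. They also follow from the recent five-dimensional
construction of Khoury, Muntz and Padilla\cite{KMP}. The latter
authors embed them in a one-parameter family which contains
vacuum energy sequestering\cite{KP}. In sequestering, two
coexisting vacua have been studied for a symmetric
bubble\cite{KPS}, with the cancellation found to be most
efficient in the vacuum which dominates the volume.

\noindent
(iii) \emph{Averaged focusing} -
The idea of averaging the Raychaudhuri equation over space-time
is due to Raychaudhuri himself\cite{Ray}; see
\cite{Buchert,Senovilla} for spatial averages. He assumed the
strong energy condition, and that boundary volumes are
negligible compared with the 4-volume. Either assumption rules
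out de Sitter expansion from the outset, so we can make neither.
Instead, we shall derive from eq.(\ref{NGR}) that the boundary
term is negligible.

We begin by contracting eq.(\ref{Einstein}) twice with a unit
timelike vector $u^{\mu}$. With
${\cal R}_{uu}={\cal R}_{\mu\nu}u^{\mu}u^{\nu}$, and likewise
for $T_{uu}$, the result is
\begin{equation}
  \lambda={\cal K}-{\cal R}_{uu}~,\qquad
  {\cal K}\equiv T_{uu}+{\cal L}_{m}~.
  \label{key}
\end{equation}
All potential energy cancels in ${\cal K}$. The contributions of
the usual sources are
\begin{equation}
  {\cal K}=\left\{
  \begin{array}{ll}
  |\dot\phi|^{2} & \text{scalar fields},\\
  {\bf E}^{2} & \text{gauge fields},\\
  (\rho+p)\gamma^{2} & \text{fluid, }{\cal L}_{m}=p,\\
  (\rho+p)(\gamma^{2}-1) & \text{fluid, }{\cal L}_{m}=-\rho.
  \end{array}\right.
  \label{K}
\end{equation}
Here a dot is the (gauge covariant) derivative along $u$, and
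$\gamma$ is the Lorentz factor of the fluid relative to $u$. The
two on-shell fluid Lagrangians are the two considered in
\cite{DR2}. We assume from now on that ${\cal K}\geq 0$. By
eqs.(\ref{NGR},\ref{key}), \emph{NGR then enforces the strong
energy condition on average, whatever the potential}.

To proceed, we must define averages over an infinite volume. Let
the solution be smooth and globally hyperbolic, with a smooth
spacelike Cauchy surface $\Sigma$. From each $x\in\Sigma$,
follow the future directed normal geodesic for as long as it
exists and maximizes the proper time $\tau$ from $\Sigma$, say
for $\tau<\tau_{c}(x)\leq\infty$. These segments cover the
future of $\Sigma$ exactly once, up to a set of measure
zero\cite{TG}, so caustics need not be excluded. From here on
$u$ is their tangent. The volume element is
$dW=J\,d\tau\,d\mu$, where $d\mu$ is that of $\Sigma$ and
$J(0,x)=1$. The expansion $\theta=\dot J/J$ and the shear
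$\sigma^{2}=\sigma_{\mu\nu}\sigma^{\mu\nu}$ obey
\begin{equation}
  \dot\theta=-\tfrac{1}{3}\theta^{2}-\sigma^{2}-{\cal R}_{uu}~.
  \label{Ray}
\end{equation}
We average over the geodesics issuing from a compact
$S\subseteq\Sigma$, of volume $\mu_{S}$. In a closed Universe
$S=\Sigma$. Otherwise $S$ is a comoving cell, as in FRW
calculations. The past of $\Sigma$ is taken to carry finite
volume and action, as after a Big Bang, and is dropped.

Our regulator is the scale factor cutoff, borrowed from eternal
inflation\cite{cutoff}. Given $v>1$, each geodesic is stopped
when $J$ first equals $v$. Those which never reach $v$ may be
stopped by any measurable rule. We only require that the
resulting regions $\Omega_{v}$ increase with $v$, exhaust the
segments, and have finite volume $W(v)$ and finite
$\int|\lambda|\,dW$. Eq.(\ref{NGR}) now means
\begin{equation}
  \int_{\Omega_{v}}\lambda\,dW=o(W)~,\qquad v\rightarrow\infty~.
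  \label{NGRv}
\end{equation}
In an expanding homogeneous model, this is the cosmic time
cutoff of \cite{DR1,DR2}.

Pick any tolerance $\delta(v)\geq 0$ which tends to zero. Let
$\Omega^{-}_{v}$ be the collapsing part of $\Omega_{v}$, where
$\theta\leq-\delta$, and let $\Omega^{+}_{v}$ be the rest. We
write $\int_{\pm}f=\int_{\Omega^{\pm}_{v}}f\,dW$ and
$\langle f\rangle_{+}=\lim W^{-1}\int_{+}f$. A solution will be
called \emph{ever expanding} if it has three properties:

\noindent
(a) \emph{Bounded repulsion} -
${\cal R}_{uu}$ is bounded from below. For scalar fields
accompanied by attractive matter, it suffices that $V$ be
bounded from above on the solution.

\noindent
(b) \emph{Unlimited growth} -
$J$ is unbounded along a set of geodesics of measure
$\mu_{\infty}>0$, however small.

\noindent
(c) \emph{Negligible collapse} -
$\int_{-}(1+|\lambda|)=o(W)$.

These conditions do not prejudge the outcome, since the
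expanding half of de Sitter space satisfies them for every
$\Lambda>0$. Nor do they forbid black holes or crunching
bubbles. Indeed, the portions of geodesics beyond their largest
$J$ can be admitted into $\Omega_{v}$ arbitrarily slowly, and
then do not affect (c).

By (a), there is an $h>0$ such that
${\cal R}_{uu}\geq-h^{2}/3$ everywhere and $\theta\leq h$ on
$S$. Eq.(\ref{Ray}) gives
$\dot\theta\leq(h^{2}-\theta^{2})/3$. Hence $\theta\leq h$ at
all times, and a geodesic on which $\theta$ drops below $-h$
never expands again. Since $\dot J\leq hJ$, a geodesic which
reaches $v$ has $\int J\,d\tau\geq(v-1)/h$. Thus (b) implies
\begin{equation}
  W(v)\geq\mu_{\infty}(v-1)/h~.
  \label{Wbound}
\end{equation}
Next, let $q(s,x)$ be the value of $\theta$ at the moment $J$
first equals $s$, with $q=0$ if this never happens. At a first
passage $\theta$ cannot be negative, so $0\leq q\leq h$, and
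\begin{equation}
  0\leq Z(v)\equiv\int_{1}^{v}ds\int_{S}q(s,x)\,d\mu
  \leq h\mu_{S}\,v~.
  \label{Z}
\end{equation}
We will show that $Z$ controls the bulk term of the averaged
Raychaudhuri equation, while $vZ'$ is controlled by its boundary
term.

Consider the bulk term first. Write $f_{\pm}=\max(\pm f,0)$, and
let $M(\tau)$ be the largest value of $J$ up to time $\tau$ on a
given geodesic. Then $0\leq\dot M\leq\dot J_{+}$ almost
everywhere, and
\begin{equation}
  \theta_{+}^{2}J=\theta_{+}\dot M
  +\theta_{+}(\dot J_{+}-\dot M)~.
\end{equation}
Where $\dot M>0$, the geodesic makes a first passage, so that
$\theta=q(M,x)$. The first term therefore integrates to at most
$\int_{1}^{v}q\,ds$. The second term describes re-expansion. It
vanishes after $\tau_{*}$, the supremum of the times in
$\Omega_{v}$ at which $\theta>0$ (zero if there are none). As
$M\geq J$, with equality at $\tau=0$, its integral is at most
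\begin{equation}
  h\int_{0}^{\tau_{*}}(\dot J_{+}-\dot J)\,d\tau
  =h\int_{0}^{\tau_{*}}\theta_{-}J\,d\tau~.
\end{equation}
Now $\theta_{-}\leq h$ before $\tau_{*}$, and
$\theta_{-}\leq\delta$ in $\Omega_{v}^{+}$. Integrating over
$S$, and using $\theta^{2}\leq\theta_{+}^{2}+\delta^{2}$ in
$\Omega_{v}^{+}$ along with (c), we find
\begin{equation}
  \int_{+}\theta^{2}\leq
  Z+(h\delta+\delta^{2})W+h^{2}\int_{-}1=Z+o(W)~.
  \label{bulk}
\end{equation}

For the boundary term, fix $v$ and define
$y=(\theta+\delta)_{+}J$. This function is locally Lipschitz
along each geodesic, and $\dot y=0$ almost everywhere in
$\Omega_{v}^{-}$. In $\Omega_{v}^{+}$,
eqs.(\ref{key},\ref{Ray}) give
\begin{equation}
  \dot y=\left(\tfrac{2}{3}\theta^{2}+\delta\,\theta
  -\sigma^{2}-{\cal K}+\lambda\right)J~.
  \label{ydot}
\end{equation}
Let $P_{0}$ and $P$ be the integrals over $S$ of the initial and
final values of $y$, and let $Q=\int_{+}(\sigma^{2}+{\cal K})$.
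All three are non-negative, and
\begin{equation}
  P+Q=P_{0}+\int_{+}\left(\tfrac{2}{3}\theta^{2}
  +\delta\,\theta+\lambda\right)~.
  \label{balance}
\end{equation}
If a geodesic is kept all the way to $\tau_{c}$, its final value
is a limit. This limit exists for almost every $x$, because
$y\geq0$, the term $\sigma^{2}+{\cal K}$ has a fixed sign, and
the other terms in eq.(\ref{ydot}) are integrable.

We have $P_{0}\leq(h+\delta)\mu_{S}=o(W)$ and
$\int_{+}\delta\,\theta\leq h\delta W=o(W)$. The NGR condition
eq.(\ref{NGRv}), together with (c), gives
$\int_{+}\lambda=o(W)$. Finally, every geodesic which reaches
$v$ ends with $y\geq vq(v,x)$, so that $P\geq vZ'$ for almost
every $v$. Combining eqs.(\ref{bulk},\ref{balance}) thus yields
\begin{equation}
  vZ'\leq P+Q\leq\beta Z+\varepsilon(v)W~,\qquad
  \beta=\tfrac{2}{3}~,
  \label{master}
\end{equation}
where $\varepsilon\geq0$ tends to zero. The second inequality
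holds for every $v$.

What matters is that $\beta<1$. Fix $n>1$, and integrate
$(v^{-\beta}Z)'\leq\varepsilon Wv^{-\beta-1}$ from $v/n$ to $v$.
Since $W$ is non-decreasing,
\begin{equation}
  Z(v)\leq n^{\beta}Z(v/n)
  +\frac{n^{\beta}}{\beta}\,W(v)\sup_{s\geq v/n}\varepsilon(s)~.
\end{equation}
Dividing by $W$, and using eqs.(\ref{Wbound},\ref{Z}), gives
\begin{equation}
  \limsup_{v\rightarrow\infty}\frac{Z}{W}\leq
  \frac{h^{2}\mu_{S}}{\mu_{\infty}}\,n^{\beta-1}~.
  \label{limsup}
\end{equation}
As $n$ is arbitrary, $Z=o(W)$. By
eqs.(\ref{bulk},\ref{master}), the same holds for $P$, $Q$ and
$\int_{+}\theta^{2}$. This proves the first half of our main
result: \emph{every ever expanding solution of NGR with
${\cal K}\geq0$ satisfies}
\begin{equation}
  \langle\theta^{2}\rangle_{+}=\langle\sigma^{2}\rangle_{+}
  =\langle{\cal K}\rangle_{+}=0~.
  \label{first}
\end{equation}
In particular, de Sitter regions of a given Hubble rate occupy a
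zero fraction of space-time.

The second half concerns the vacuum energy itself. Let $U$ be
any smooth function for which there are constants $C,U_{0}>0$
such that
\begin{equation}
  \begin{array}{ll}
  |\lambda-U|\leq C{\cal K} & \text{everywhere},\\[2pt]
  |\dot U|\leq C(1+{\cal K})~ & \text{wherever }|U|\leq U_{0}~.
  \end{array}
  \label{U}
\end{equation}
For general matter one may take $U=\lambda$, provided $\lambda$
changes at a bounded rate whenever it is small. For scalar
fields, eq.(\ref{U}) will be verified below from the Lagrangian
alone.

Let $\chi=U/U_{0}$ where $|U|\leq U_{0}$, and
$\chi={\rm sign}\,U$ elsewhere. Multiply eq.(\ref{ydot}) by
$\chi$ and integrate by parts. Since $|\chi|\leq1$,
\begin{eqnarray}
  \int_{+}\chi\lambda&\leq&P+P_{0}+Q
  +\int_{+}\left(\tfrac{2}{3}\theta^{2}+\delta|\theta|\right)
  \nonumber\\
  &&+\,\frac{C}{U_{0}}\int_{+}(1+{\cal K})(\theta+\delta)~.
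  \label{test}
\end{eqnarray}
Every term on the right is $o(W)$, because
$\int_{+}|\theta|\leq(W\int_{+}\theta^{2})^{1/2}$ and
$\int_{+}{\cal K}(\theta+\delta)\leq(h+\delta)Q$. Moreover
$0\leq\chi U\leq\chi\lambda+C{\cal K}$, so
$\langle\chi U\rangle_{+}=0$. For any $0<\eta\leq U_{0}$ we have
$|U|\leq\eta+(U_{0}/\eta)\chi U$. Averaging, letting
$\eta\rightarrow0$, and using eqs.(\ref{key},\ref{U}), we obtain
\begin{equation}
  \langle|U|\rangle_{+}=\langle|\lambda|\rangle_{+}
  =\langle|{\cal R}_{uu}|\rangle_{+}=0~.
  \label{second}
\end{equation}
By (c), the collapsing part does not alter the average of
$|\lambda|$. Hence, \emph{in an ever expanding Universe with
${\cal K}\geq0$ and subject to eq.(\ref{U}), the local
cosmological term cannot average to zero by cancellation:}
\begin{equation}
  \langle\lambda\rangle=0\quad\Longleftrightarrow\quad
  \langle|\lambda|\rangle=0~.
  \label{main}
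\end{equation}

Let us apply this to any number of minimally coupled scalar
fields, with a positive definite field space metric and a smooth
potential. We ask only that $|\nabla V|$ be bounded on the set
$|\Lambda+V|\leq U_{0}$. This is automatic if $V$ tends to
infinity at large fields, or if the field space is compact. We
may add fluids with ${\cal L}_{m}=p$ and
$-\rho/3\leq p\leq\rho$. Choosing $U=\Lambda+V$, we have
\begin{equation}
  0\leq\lambda-U=\tfrac{1}{2}\sum(\rho-p)
  \leq\sum(\rho+p)\leq{\cal K}~,
  \label{fluid}
\end{equation}
and $|\dot U|\leq|\nabla V|\sqrt{\cal K}$. Thus eq.(\ref{U})
holds, and every ever expanding solution has
\begin{equation}
  \langle\,|\Lambda+V(\phi)|\,\rangle_{+}=0~.
  \label{scalar}
\end{equation}
In the absence of fluids, this is
$\langle\,|V-\langle V\rangle|\,\rangle=0$. For any $\eta>0$,
\emph{the region where the total vacuum energy exceeds $\eta$ in
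magnitude occupies a zero fraction of space-time}. Two vacua of
different energies can therefore not both occupy a non-zero
fraction. A vacuum which does occupy one has exactly zero
cosmological constant, whether or not it is the global minimum
of $V$. This extends the scalar field result of \cite{DR1} to
inhomogeneous solutions and to many vacua.

The scale factor cutoff is not the only one for which the
argument works. Suppose that space-time is cut off along closed
slices, with lapse $N$, unit normal $u$, volume element
$d\mu_{t}$ and volume $v(t)$. Assume $\dot v>0$,
$v\rightarrow\infty$ and $|\theta|\leq h$. Denoting by
$\bar\theta$ the mean of $\theta$ over a slice, assume also that
\begin{equation}
  \int N\theta^{2}d\mu_{t}\leq
  \kappa\,\bar\theta\int N\theta\,d\mu_{t}
  =\kappa\,\bar\theta\,\dot v
  \label{kappa}
\end{equation}
for a constant $0<\kappa<3/2$. For slices of constant mean
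curvature, this holds with $\kappa=1$ however inhomogeneous they
are. For proper time slices ($N=1$), it allows rms fluctuations
of $70\%$ in the Hubble rate.

Eq.(\ref{Ray}) now acquires the term $N^{-1}\Delta N$, which
drops out upon integration with the weight $N\,d\mu_{t}$. Hence
eq.(\ref{balance}) holds over the whole regulated region, with
$\delta=0$ and $P=v\bar\theta$. Define $Z=\int\bar\theta\,dv$.
By eq.(\ref{kappa}), $\bar\theta>0$ and
$\int\theta^{2}dW\leq\kappa Z$. Furthermore $Z\leq hv$ and
$W\geq(v-v_{0})/h$. We recover eq.(\ref{master}) with
$\beta=2\kappa/3<1$, and with it eq.(\ref{first}), now for
unrestricted averages. If $N=1$, eq.(\ref{test}) carries over as
well, with $|\theta|$ in its last term and with the boundary
term bounded by $\int|\theta|\,d\mu_{t}\leq\sqrt{\kappa}P$. In
that case eqs.(\ref{second},\ref{main}) follow too.

Nor is the argument confined to NGR. In the family of theories
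introduced in \cite{KMP}, eq.(\ref{Einstein}) is supplemented by
\begin{equation}
  \Lambda=\tfrac{1}{4}
  \langle(1+\alpha)T-4\alpha{\cal L}_{m}\rangle~.
  \label{family}
\end{equation}
NGR has $\alpha=1$, while $\alpha=0$ gives the field equations
of sequestering. (The original version of the latter\cite{KP}
requires a finite volume for separate reasons.)
Eq.(\ref{family}) says that $\langle\lambda_{\alpha}\rangle=0$,
where
\begin{eqnarray}
  &&\lambda_{\alpha}=\alpha\lambda
  +\tfrac{1}{4}(1-\alpha){\cal R}
  ={\cal K}_{\alpha}-{\cal R}_{uu}~,\\
  &&{\cal K}_{\alpha}=\alpha{\cal K}+(1-\alpha){\cal K}_{0}~,
  \quad{\cal K}_{0}=T_{uu}+\tfrac{1}{4}T~.\qquad
\end{eqnarray}
Note that ${\cal K}_{0}=\hat{\cal R}_{uu}$, with
$\hat{\cal R}_{\mu\nu}$ the traceless Ricci tensor. For unit
vectors $e$ orthogonal to $u$, the null energy condition makes
$\hat{\cal R}(u+e,u+e)$ a non-negative function on the sphere.
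Its mean is $\frac{4}{3}{\cal K}_{0}$, so ${\cal K}_{0}\geq0$.
This function determines $\hat{\cal R}_{\mu\nu}$, and all norms
on a finite dimensional space are equivalent. Hence
$|\hat{\cal R}_{ab}|\leq{\rm const}\cdot{\cal K}_{0}$ in any
orthonormal frame containing $u$.

Given the null energy condition, we thus have
${\cal K}_{\alpha}\geq0$ for $0\leq\alpha\leq1$. The entire
proof then applies, with $\lambda_{\alpha},{\cal K}_{\alpha}$
replacing $\lambda,{\cal K}$ throughout. For scalar fields,
gauge fields and the fluids of eq.(\ref{fluid}), one finds
\begin{eqnarray}
  {\cal K}_{0}&=&\tfrac{1}{4}(3|\dot\phi|^{2}+|D\phi|^{2})
  +\tfrac{1}{2}({\bf E}^{2}+{\bf B}^{2})\nonumber\\
  &&+\sum(\rho+p)(\gamma^{2}-\tfrac{1}{4})~,\\
  \tfrac{1}{4}{\cal R}-U&=&
  \tfrac{1}{4}(|D\phi|^{2}-|\dot\phi|^{2})
  +\tfrac{1}{4}\sum(\rho-3p)~,\qquad\\
  \lambda-U&=&\tfrac{1}{2}({\bf E}^{2}-{\bf B}^{2})
  +\tfrac{1}{2}\sum(\rho-p)~,
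\end{eqnarray}
where $D\phi$ is the spatial gradient and $U=\Lambda+V$. The
last two expressions are bounded in magnitude by
$\frac{4}{3}{\cal K}_{0}$. For $\alpha<1$ we also have
${\cal K}_{0}\leq{\cal K}_{\alpha}/(1-\alpha)$. So eq.(\ref{U})
holds under the same condition on $V$ as before, and
eqs.(\ref{first},\ref{second}) give
$\langle{\cal K}_{0}\rangle_{+}=\langle|U|\rangle_{+}=0$.
These two averages control both the traceless part and the trace
of the Ricci tensor. With this matter content, \emph{an ever
expanding Universe is Ricci flat in the mean}:
\begin{equation}
  \langle|{\cal R}_{ab}|\rangle_{+}=0
  \qquad(0\leq\alpha<1)~.
  \label{Ricci}
\end{equation}

Returning to NGR, we ask what survives if the Universe does not
expand forever. Let the matter consist of the fluids of
eq.(\ref{fluid}), massless scalar fields, and an arbitrary
constant vacuum energy which we absorb into $\Lambda$. We drop
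(a)-(c), and allow any cutoff. As found in \cite{DR2},
eq.(\ref{NGR}) gives
$\Lambda=-\frac{1}{2}\langle\sum(\rho-p)\rangle\leq0$. Since
this matter is attractive, eq.(\ref{Einstein}) gives
${\cal R}_{uu}\geq|\Lambda|$ for every unit timelike $u$. The
Lorentzian Myers theorem\cite{BEE} states that in a globally
hyperbolic space-time with ${\cal R}_{uu}\geq3k>0$ for all such
$u$, no timelike curve is longer than $\pi/\sqrt{k}$. Let
$\tau_{max}$ be the supremum of the lengths of timelike curves.
Then
\begin{equation}
  -\frac{3\pi^{2}}{\tau_{max}^{2}}\leq\Lambda\leq0~.
  \label{lifetime}
\end{equation}
For such matter, \emph{a single observer who lives forever
forces $\Lambda=0$}, whatever happens elsewhere in the Universe.

Four exact examples mark the limits of these results:

\noindent
(i) \emph{Finite lifetime} -
Take a flat FRW torus filled with a fluid having
${\cal L}_{m}=p=w\rho$ and $-1/3\leq w<1$. For any $\Lambda<0$,
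eq.(\ref{Einstein}) is solved by
\begin{equation}
  a^{3}=(\sin\omega t)^{2/(1+w)}~,\quad
  \rho=\frac{|\Lambda|}{\sin^{2}\omega t}~,
\end{equation}
with $\omega=\frac{1}{2}(1+w)\sqrt{3|\Lambda|}$. Writing
$H=\dot a/a$, we have $\lambda=\dot H+3H^{2}$, and hence
$\lambda a^{3}=\frac{d}{dt}(a^{3}H)$. Since $a^{3}H$ vanishes at
both the Bang and the Crunch, eq.(\ref{NGR}) holds for
\emph{every} $\Lambda<0$. For dust, one checks directly that
$\langle\rho\rangle=2|\Lambda|$. This corrects the claim in
\cite{DR2} that eq.(63) of that paper admits no negative
$\Lambda$. As $\tau_{max}=\pi/\omega$,
\begin{equation}
  |\Lambda|\,\tau_{max}^{2}=\frac{4\pi^{2}}{3(1+w)^{2}}~,
\end{equation}
which saturates eq.(\ref{lifetime}) at $w=-1/3$. These solutions
have $\langle|\lambda|\rangle>0$, so eq.(\ref{main}) does
require an expansion hypothesis.

\noindent
(ii) \emph{Negative ${\cal K}$} -
Following \cite{DR1}, let ${\cal L}_{m}$ be $b$ times the
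Gauss-Bonnet invariant, so that $T_{\mu\nu}=0$. For $b<0$, de
Sitter space with $\Lambda=-3/(8b)$ solves NGR and violates
eq.(\ref{first}). It has ${\cal K}={\cal L}_{m}=-\Lambda<0$. The
sign condition on ${\cal K}$ can thus not be dropped.

\noindent
(iii) \emph{Slow decay} -
In a flat FRW model, choose any $H(t)>0$ with $\dot H<0$,
$H\rightarrow0$ and $a\rightarrow\infty$. It is produced by a
scalar field with $\dot\phi^{2}=-2\dot H$ and
$\Lambda+V=\dot H+3H^{2}$\cite{EM}. Here
$\int\lambda a^{3}dt=a^{3}H-a_{0}^{3}H_{0}$, whereas
$\int a^{3}dt\geq(a^{3}-a_{0}^{3})/(3H_{0})$, so
eq.(\ref{NGR}) holds. The Hubble rate may therefore decay
arbitrarily slowly. Inflation and quintessence are allowed, and
so is eternal power law acceleration.

\noindent
(iv) \emph{Magnetic flux} -
The Pleba\'nski-Hacyan metric\cite{PH}, written in the ever
expanding form
\begin{equation}
  ds^{2}=-dt^{2}+t^{2}dz^{2}+r_{0}^{2}\,d\Omega^{2}~,
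\end{equation}
is supported by a magnetic field along $z$ with
${\bf B}^{2}=2\Lambda=r_{0}^{-2}$. It has
$\lambda=\Lambda-\frac{1}{2}{\bf B}^{2}\equiv0$, and so solves
NGR for every $\Lambda>0$. For general matter it is thus
$\lambda$, rather than $\Lambda$, that is forced to vanish. The
example also shows that eq.(\ref{Ricci}) fails at $\alpha=1$.

In conclusion, without any symmetry assumption, we have shown
that:
(i) NGR imposes the strong energy condition on average,
(ii) In an ever expanding Universe it forces the local
cosmological term to vanish in mean absolute value, for any
number of vacua,
(iii) The same holds along the family of constraints leading to
sequestering, where the whole Ricci tensor vanishes in the mean,
and
(iv) For attractive fluids, $\Lambda$ is sharply bounded by the
lifetime of the Universe.
These results are classical, and do not address graviton
loops\cite{Tseytlin,GY}. Volume fractions refer to the cutoffs
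specified above, and we have not shown that all cutoffs agree.
Finally, a finite epoch has zero weight in an infinite
space-time, so the present dark energy density is left
undetermined.

\end{document}
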